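\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\sat}{\operatorname{sat}}

\title{What a noisy counter machine can compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of \c{C}apuni and G\'acs on the reliability of counter machines.
In their fault model, which only bounds the probabilities of sets of faults, reliable computation is impossible at every fault rate \(\eps>0\).
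All that a machine can reliably learn about its initial configuration is the outcome of a fixed finite list of comparisons.
A machine with \(k\) counters retains at most \(O(k\log(2k/\eps))\) bits, however many states it has.
The answer is the opposite when each step is replaced, independently with probability \(\eps\), by a uniformly random one.
Then for every \(\eps<1\) there is a reliable universal counter machine.
Its construction needs no hierarchy of simulations.
\end{abstract}

\section{Introduction}

A theorem on reliable computation names a kind of machine and a kind of noise.
It then shows that the machine, suitably programmed, can do in the noise whatever it could do without it.
Such theorems are known for Boolean circuits~\cite{vN} and for cellular automata in three dimensions~\cite{GR} and in one~\cite{G86,G01}.
\c{C}apuni and G\'acs~\cite{CG} proved one for a one-tape Turing machine whose head makes errors.
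We ask where this series ends.

The next candidate is the counter machine, which is universal in the absence of noise~\cite{Minsky}.
The paper~\cite{CG} closes with this case.
Its authors show that \(k\) counters can hold almost \(k\) bits forever, by keeping half of them near zero and letting the others grow.
They expect that little more is possible, and ask how such a claim could be stated and proved.
We state and prove it for their fault model.
We also show that it fails completely for uniform independent faults.

\begin{definition}
A \emph{counter machine} has a finite set \(Q\) of states, \(k\ge1\) counters with values in \(\N=\{0,1,\dots\}\), and a transition function \(\tau\).
A \emph{configuration} is a pair \(c=(q,x)\in Q\times\N^k\), with norm \(\norm c=\norm x=\max_i x_i\).
An \emph{operation} \((q',d)\in Q\times\{-1,0,1\}^k\) takes it to \((q',(x+d)^+)\).
The \emph{prescribed} operation is \(\tau(q,\{i:x_i=0\})\).
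A \emph{run} is a sequence of configurations, each obtained from the previous one by some operation.
A \emph{fault} is a step whose result differs from the prescribed one.
\end{definition}

The first of our two fault models is the one used in~\cite{CG}, and goes back to Toom~\cite{Toom}.

\begin{definition}
A random set \(\Omega\) of times is \emph{\(\eps\)-bounded} if \(\Pr\{A\subseteq\Omega\}\le\eps^{|A|}\) for all finite \(A\).
A random run has \emph{\(\eps\)-bounded faults} if its set of fault times is \(\eps\)-bounded; nothing is assumed about what the faults do.
It has \emph{uniform faults of rate \(\eps\)} if at each step, independently with probability \(\eps\), the prescribed vector \(d\) is replaced by a uniformly random element of \(\{-1,0,1\}^k\).
\end{definition}

The closest impossibility results concern analog computation.
Maass and Orponen~\cite{MO} showed that noise reduces analog systems with a bounded state space to finite automata; see also~\cite{AB,BGH} on perturbed dynamical systems.
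The argument there is that a bounded set has room for only finitely many distinguishable points.
It does not apply to counters, which are unbounded and can differ from each other by arbitrarily many orders of magnitude.
Counter machines with losses or insertions have been studied in verification~\cite{Mayr,DL}, but with no limit on the rate of errors.
In the other direction, Gamarnik~\cite{Gam} embedded counter machines into walks in an orthant, and Gamarnik and Katz~\cite{GK} into the Skorokhod problem.
In these embeddings the steps of the simulation are free of noise.

We borrow several ideas.
Regarding the small counters as a separate machine that drives the large ones is the method of induced chains for walks in an orthant~\cite{FMM}.
Our clock is a growing oscillation of the kind found in unstable queueing networks~\cite{RS}.
Computing by an iterated piecewise linear map is as in Siegelmann and Sontag~\cite{SS}, and replacing a component by a bundle is as in von Neumann~\cite{vN}.

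Call a set of configurations \emph{simple} if it is a finite Boolean combination of conditions
\[
 q=q',\qquad x_i\le r,\qquad x_i\le r x_j,
\]
with rational constants \(r\).
A function of configurations is \emph{simple} if it has finitely many values and takes each on a simple set.

\begin{theorem}\label{thm:bounded}
Let \(M\) be a machine with \(k\) counters, and let \(0<\eps<1\).
\begin{enumerate}
\item[\rm(a)] The configurations of \(M\) can be partitioned into finitely many simple sets with the following property.
From any two configurations in the same set there are jointly distributed runs, each with \(\eps\)-bounded faults, that surely agree from some fixed time on.
\item[\rm(b)] Let \(N=\bigl(C_0k\eps^{-1}\log(2/\eps)\bigr)^k\), where \(C_0\) is a suitable absolute constant.
For every finite set of configurations there are jointly distributed runs with \(\eps\)-bounded faults, one from each of them, that from some fixed time on surely occupy at most \(N\) different configurations.
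\end{enumerate}
\end{theorem}

To see what this says about computation, fix any \emph{decoder}, that is, any function of the configuration and the time.
Say that \(c\) \emph{reliably yields} \(y\) if, in every run from \(c\) with \(\eps\)-bounded faults, the decoder returns \(y\) with probability greater than \(1/2\) at each sufficiently late time.

\begin{corollary}
Fewer than \(2N\) different answers can be yielded reliably.
There is a simple function \(f\) such that if \(c\) reliably yields \(y\) then \(y=f(c)\).
\end{corollary}
\begin{proof}
Apply (b) to \(n\) configurations with different answers.
At a late time at most \(N\) of the runs are decoded correctly, while the expected number exceeds \(n/2\).
The second claim follows from (a), since two events of probability greater than \(1/2\) must intersect.
\end{proof}

So whoever prepares the initial configuration has already done the computation, up to a few comparisons.
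For example, if inputs are encoded in polynomial time, with counters written in binary, then only predicates in \(\mathrm P\) can be computed reliably.
With uniform faults and an equally simple encoding, every decidable predicate can.

\begin{theorem}\label{thm:uniform}
Let \(M^*\) be a counter machine with two halting states, called \(0\) and \(1\), and let \(0<\eps<1\).
There is a counter machine \(M\) with a single state and two distinguished counters \(o_0,o_1\) such that the following holds for all sufficiently large integers \(K\).

For an input vector \(v\) of \(M^*\), start \(M\) from a configuration whose counters are certain fixed polynomials in \(K\), \(\norm v\) and the \(v_i\).
Suppose that \(M^*\) halts on \(v\) after \(t\) steps in state \(y\).
Then under uniform faults of rate \(\eps\), with probability at least \(1-1/K\), we have \(o_y>o_{1-y}\) at all times after \((\norm v+K)^5K^{t+1}\).
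\end{theorem}

\section{Overview}

Sections~\ref{sec:details}--\ref{sec:proof1} prove Theorem~\ref{thm:bounded}.
Sections~\ref{sec:sim} and~\ref{sec:proof2} prove Theorem~\ref{thm:uniform} and can be read separately.

\subsection{Bounded faults}

While a counter stays positive for \(n\) steps, faults can add about \(\eps n\) to it without the machine noticing.
So a counter holds its value only with relative precision about \(\eps\).
This alone does not bound the memory, since a number might be stored as the order of magnitude of a counter, or of the ratio of two counters.
We have to erase orders of magnitude too.

We will steer every configuration onto one of finitely many half-lines, called its \emph{fate}, in such a way that the point of arrival can be chosen freely.
The proof is by induction on the number of counters that the machine can see.
In a large configuration the sizes of the counters have a gap somewhere.
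For a while the counters below the gap form a smaller machine, which we steer to its fate.
The counters above the gap are rounded up.
The possible results form a finite graph whose edges can be followed at every large scale.

Going around a cycle of this graph multiplies the scale by a factor that the faults can vary slightly.
If the cycle expands, we can therefore reach any prescribed large scale.
If it contracts, we can reach a fixed configuration.

\subsection{Difficulties}

\begin{description}
\item[Timing]
An \(\eps\)-bounded set cannot be sure to contain a given time, so we cannot interfere with small counters at chosen moments.
Except at the very end, our faults will only delay the machine and increment counters that are already positive.
\item[The number of states]
The finite graph depends on the machine.
For part (b) we need to reach a prescribed scale in a time that does not depend on the graph.
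Lemma~\ref{lem:escape} does this by postponing the increments until the scale has to rise.
\end{description}

\subsection{Uniform faults}

Under uniform faults the errors of a positive counter have mean zero, and add up to about \(\sqrt t\) in \(t\) steps.
Numbers can therefore be stored accurately in a unit that grows faster than \(\sqrt t\).

Three obstacles remain.
First, a finite state would be lost in a fault, so we replace it with a clock made of counters.
Second, errors at zero are biased upwards, so emptying one counter into another produces a steady leak.
We cancel it against the leak of a reference counter that was empty from the start.
Third, when \(\eps\) is close to 1, an empty counter is seldom exactly zero.
We use a bundle of counters and ask whether any of them is zero.

\section{Some formal details}\label{sec:details}

Until the end of Section~\ref{sec:proof1}, \(M\) and \(\eps\) are fixed.
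We may assume that \(\tau\) never decrements a counter that is zero.
Constants, including those in \(O(\cdot)\), may depend on \(M\), \(\eps\) and the parameters \(a,a_0\) below, unless they are called absolute.

\subsection{Structuring the noise}

Let \(\ell=\lceil2/\eps\rceil\) and \(L=2\ell\).

\begin{lemma}[Opportunities]\label{lem:opp}
For every \(r\ge1\) there are an \(\eps\)-bounded set \(\Omega\) and a number \(L_r\) such that, surely, any \(L\) consecutive times include an element of \(\Omega\), and any \(L_r\) consecutive times include \(r\) consecutive elements of \(\Omega\).
\end{lemma}
\begin{proof}
Cut time into blocks of length \(r\ell^r\), and each block into \(\ell^r\) pieces of length \(r\).
Choose one piece in each block, uniformly and independently, and let \(\Omega_r\) be their union.
Suppose that a finite set \(A\) meets \(n\) blocks and can be contained in \(\Omega_r\).
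Then \(|A|\le rn\), and \(\Pr\{A\subseteq\Omega_r\}=\ell^{-rn}\le\ell^{-|A|}\).

Let \(\Omega\) be the union of independent copies of \(\Omega_1\) and \(\Omega_r\).
Summing over the ways of dividing \(A\) between them gives \(\Pr\{A\subseteq\Omega\}\le(2/\ell)^{|A|}\le\eps^{|A|}\).
Take \(L_r=2r\ell^r\).
\end{proof}

We call the elements of \(\Omega\) \emph{opportunities}.
All our faults occur at opportunities, so they are \(\eps\)-bounded.
The rest of the proof is deterministic and works for every value of \(\Omega\).
Most of the faults will be \emph{pauses}: the state is kept, some counters increase by 1, and the others do not change.

\begin{lemma}[Synchronization]\label{lem:sync}
Suppose that at some time several runs are on the same fault-free trajectory, each at most \(n\) steps from its start.
Then they can be made to agree after \(Ln\) further steps, and forever after.
\end{lemma}
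\begin{proof}
Each run that is ahead of the last one pauses, with no increments, at every opportunity until the last one has caught up.
\end{proof}

\subsection{Partial machines and paths}

For \(J\subseteq[k]=\{1,\dots,k\}\), let \(M_J\) be the machine that applies \(\tau\) as if all counters outside \(J\) were positive.
The counters in \(J\) are \emph{active}.
A configuration of \(M_J\) consists of the state and the active counters, and its norm is 0 if \(J\) is empty.
The other counters are \emph{passive}.
We record only their net change, called their \emph{displacement}, which may be negative.
We add one more passive counter, numbered 0 and called the \emph{timer}, which every operation increments.

\begin{definition}[Path]
Let \(0<a\le1\).
Consider a finite sequence of prescribed steps of \(M_J\), each followed by the addition of nonnegative integers, called \emph{raises}, to the active and passive counters.
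The \emph{age} of a counter at some position in the sequence is the number of steps since it was last zero.
If the counter is passive or has not been zero, it is the number of steps since the start.

The sequence is an \emph{\(a\)-path} if, at each position, a counter of age \(n\) has received raises totalling at most \(an\) in the last \(n\) steps.
The \emph{length} of the path is its number of steps, and its \emph{duration} is the displacement of the timer.
\end{definition}

The following facts are immediate from the definition.
\begin{enumerate}
\item[(P1)] A concatenation of \(a\)-paths is an \(a\)-path.
The duration lies between the length and twice the length.
A counter falls by at most the length, and rises by at most twice the length.
\item[(P2)] In the last step we may give each counter a further raise of at most \(b\) times its final age.
This turns an \(a\)-path into an \((a+b)\)-path.
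An active counter with final value \(x\) has final age either equal to the length or at least \(x/2\).
\item[(P3)] Let \(J'\subset J\).
A path of \(M_{J'}\) is also a path of \(M_J\), provided that each counter in \(J\setminus J'\) starts above its duration.
\end{enumerate}

\begin{lemma}[Realization]\label{lem:real}
Let \(a\le1/(2L)\), and suppose that an \(a\)-path of \(M_{[k]}\) leads from \(c\) to \(c'\).
Starting from \(c\) at any time, pauses at opportunities can bring \(M\) to \(c'\).
The number of pauses, and the excess of any counter over its value in the path, are at most the sum of all raises in the path.
\end{lemma}
\begin{proof}
Say that the run is at position \(t\) when it has made \(t\) steps other than pauses.
An \emph{excursion} of a counter is a maximal interval of positions at which the path gives it a positive value.
At every opportunity met during an excursion we pause and add 1 to the counter, until all the raises of this excursion have been paid.
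One pause serves all counters that need it.

Suppose that the run arrives at a position where the counter has age \(n\ge1\).
It has then spent at least \(n-1\) consecutive steps in the current excursion.
These include at least \(\floor{(n-1)/L}\ge\floor{an}\) opportunities.
So the payments are never behind the raises, and at the last position of the excursion they equal them.
By induction on the position, the counter is at least its value in the path during an excursion, and is zero outside excursions.
The machine therefore sees the same zeros as the path and performs the same operations.
\end{proof}

\section{Scale-up}\label{sec:scale}

This section proves the central statement.

\begin{proposition}[Fates]\label{prop:fate}
For every \(J\subseteq[k]\) and \(0<a\le1\) there are positive integers \(C,U\) and a simple function with the following property.
It assigns to each configuration \(c\) of \(M_J\) a \emph{fate} \((q,y,u)\), where \(q\in Q\), \(y\in\N^J\), \(u\in U^{-1}\Z^{\{0,\dots,k\}}\) and \(u_0=1\).
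For every multiple \(\lambda\) of \(U\) with \(\lambda\ge C(\norm c+1)\), there is an \(a\)-path from \(c\) to \((q,y+\lambda u_J)\) in which each passive counter \(i\) has displacement \(\lambda u_i\).
\end{proposition}

Such a path has duration \(\lambda\).
Letting \(\lambda\) grow, we see from (P1) that \(-1\le u_i\le2\) for all \(i\), and that \(u_i\ge0\) for \(i\in J\).

We use induction on \(|J|\).
Throughout this section, assume the proposition for all proper subsets of \(J\) and all \(a\).

\subsection{Legs}

\begin{lemma}[Legs]\label{lem:legs}
Let \(J\ne\emptyset\) and \(0<a_0\le1/2\).
There are constants \(D,s_0\) and a finite set \(W\) of \emph{rays} as follows.
Each ray \(p\) comes with a family of configurations
\[
 p(s)=(q,\;y+\floor{s/D}w),\qquad y,w\in\N^J,\quad 3/4\le\norm w/D\le5/4,
\]
indexed by a real \emph{scale} \(s\).
It also has a successor \(p^+\in W\), a multiplier \(m_p\in[3/4,3/2]\), a number \(\lambda_p\in(0,1]\) and a vector \(v_p\).
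\begin{enumerate}
\item[\rm(i)] From every \(c\) with \(\norm c\ge s_0\) there is an \(a_0\)-path of duration at most \(\norm c\) to \(p(\norm c)\), where \(p\) is a simple function of \(c\).
\item[\rm(ii)] Let \(s\ge s_0\), \(0\le b\le1/20\) and \(1\le\beta\le e^{b\lambda_p}\).
There is an \((a_0+10b)\)-path, called a \emph{leg}, from \(p(s)\) to \(p^+(\beta m_ps)\).
Its passive displacement is \(sv_p+O(1)\), and its duration is \(\lambda_ps+O(1)\) and at most \(2\lambda_ps\).
\item[\rm(iii)] On no cycle of the map \(p\mapsto p^+\) is the product of the multipliers equal to 1.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(C,U\) serve in Proposition~\ref{prop:fate} for all proper subsets of \(J\), with parameter \(a_0/4\).
Put \(\theta_j=(8C)^{-j}\).
Choose an integer \(D\) such that, for each \(j\in[k]\), the number \(\theta_jD/4\) is a multiple of \(U\) and is at least \(16/a_0\).

Let \(c=(q,x)\) have large norm \(s\).
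The largest counter lies in none of the \(k\) intervals \((\theta_{j+1}s,\theta_js]\), \(j\in[k]\), so one of these contains no counter.
Take the least such \(j\), and put
\[
 J'=\{i\in J:x_i\le\theta_{j+1}s\},\qquad \sigma=\theta_j/4\le1/32,\qquad n=\floor{s/D},\qquad\lambda=\sigma Dn.
\]
The set \(J'\) is a proper subset of \(J\).
Let \((q',y,u)\) be the fate of the restriction of \(c\) to \(J'\).
Since \(\sigma=2C\theta_{j+1}\), we have \(\lambda\ge C(\theta_{j+1}s+1)\) for large \(s\).
So \(M_{J'}\) has an \((a_0/4)\)-path of duration \(\lambda\) as in the proposition.
Every counter in \(J\setminus J'\) exceeds \(\theta_js>\lambda\), so by (P3) this is a path of \(M_J\).

Next we round the large counters.
For \(i\in J\setminus J'\) let \(z_i=\lceil Dx_i/s\rceil+1\le D+1\).
If \(n\ge D\) then
\[
 (z_i-2)n<x_i<(z_i-1)(n+1)\le z_in .
\]
Raise counter \(i\) by \(z_in-x_i<2n\) in the last step.
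Its age is at least \(\lambda/2\ge8n/a_0\), so by (P2) we get an \((a_0/2)\)-path.
It ends at \((q',y+nw)\), where \(y\) is extended by zeros, and
\[
 w_i=\sigma Du_i\quad(i\in J'),\qquad w_i=z_i+\sigma Du_i\quad(i\in J\setminus J').
\]
These are nonnegative integers, since \(z_i>4\sigma D\).
The largest counter has \(z_i=D+1\), so \(D+1-\sigma D\le\norm w\le D+1+2\sigma D\), which is within the stated bounds.
Each passive counter \(i\) has displacement \(n\sigma Du_i\).

Let the ray of \(c\) be the record consisting of \(j\), \(J'\), the fate \((q',y,u)\) and the \(z_i\).
It has finitely many possible values, and they form \(W\).
It is determined by comparisons \(x_i\le rx_{i'}\) and by the simple function of the induction hypothesis.
This proves (i).

The path just built can also be made to end at \((q',y+n'w)\) for any integer \(n'\) with \(n\le n'\le(1+h\sigma)n\).
Indeed, counter \(i\) needs a further raise of at most \(h\sigma w_in\).
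By (P2) its age is at least \(\sigma Dn/2\) or at least \(w_in/2\).
In both cases the raise is at most \(3h\) times the age, so the result is an \((a_0/2+3h)\)-path.

Now fix a ray \(p\) and put \(\mu=\norm w/D\), so that \(\norm{p(s)}=\mu s+O(1)\).
The counters of \(p(s)\) are affine functions of \(\floor{s/D}\), so any comparison has a constant outcome for all large \(s\).
Hence the ray assigned to \(p(s)\) is eventually constant; call it \(p^+\).
Let \(\sigma\) be the parameter belonging to \(p^+\), and put \(\lambda_p=\sigma\mu\).
The path of (i) from \(p(s)\) has \(n=\mu s/D+O(1)\).
So its displacement and duration are as stated in (ii).

Choose \(m_p\) in the open interval \((\mu,\mu(1+a_0\sigma/20))\).
These choices can be made so that (iii) holds.
Since \(\beta\le1+2b\sigma\), for all large \(s\), uniformly in \(b\) and \(\beta\), the integer \(n'=\floor{\beta m_ps/D}\) satisfies
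\[
 n\le n'\le\bigl(1+(3b+a_0/10)\sigma\bigr)n.
\]
We obtain a path to \(p^+(\beta m_ps)\) with parameter \(a_0/2+9b+3a_0/10\le a_0+10b\).
\end{proof}

\subsection{Cycles}\label{sec:cycles}

Fix \(a\), and apply Lemma~\ref{lem:legs} with \(a_0=a/4\).
With \(b=a/40\), the legs are \((a/2)\)-paths.
Let \(s_1=(4/3)^{|W|}s_0\).
Starting from scale at least \(s_1\), any \(|W|\) consecutive legs stay at scale at least \(s_0\).

Choose a \emph{base ray} on each cycle of \(p\mapsto p^+\).
Let \(p\) be one of them, and let \(\alpha\ne1\) be the product of the multipliers on its cycle.
Call the cycle \emph{expanding} if \(\alpha>1\), and \emph{contracting} otherwise.
A \emph{round} follows the cycle once, with \(\beta=1\) in all legs but the last.
There is an \(\alpha'>\alpha\), with \(1\notin[\alpha,\alpha']\), such that for \(s\ge s_1\) a round can take \(p(s)\) to \(p(\rho s)\) for any \(\rho\in[\alpha,\alpha']\).
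Its passive displacement is \(sv+O(1)\), where the vector \(v\) depends only on the cycle, and \(v_0>0\).

Choose \(h\) with \((\alpha'/\alpha)^h\ge\max(\alpha,1/\alpha)\).
Consider \(n\ge h\) rounds in which all factors \(\rho\) after the first \(h\) equal \(\alpha\).
Their product can be any number in \([\alpha^n,\alpha^n(\alpha'/\alpha)^h]\).
As \(n\) varies, these intervals cover \([\alpha^h,\infty)\) if \(\alpha>1\), and \((0,\alpha^h]\) if \(\alpha<1\).
So there is a constant \(K\ge1\) with the following two properties.
\begin{enumerate}
\item[(C1)] On a contracting cycle, for every \(s\ge Ks_1\), there is an \((a/2)\)-path of duration \(O(s)\) from \(p(s)\) to \(p(s_1)\).
\item[(C2)] On an expanding cycle, for every \(s\ge s_1\) and \(s'\ge Ks\), there is an \((a/2)\)-path from \(p(s)\) to \(p(s')\) with passive displacement \(s'v/(\alpha-1)+O(s+\log s')\).
\end{enumerate}
In (C1) the scales decrease geometrically.
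In (C2) the first \(h\) rounds have scale \(O(s)\), and the others, read backwards, start at scales \(s'/\alpha,s'/\alpha^2,\dots\).

A \emph{loop} is an \((a/2)\)-path of positive length from a configuration of \(M_J\) to itself.

\begin{lemma}[Destinations]\label{lem:dest}
There is a finite list of loops such that from every configuration \(c\) of \(M_J\) an \((a/2)\)-path of duration \(O(\norm c+1)\) leads to one of the following:
\begin{itemize}
\item the start of a listed loop;
\item a configuration \(p(s)\), where \(p\) is the base ray of an expanding cycle and \(s_1\le s=O(\norm c+1)\).
\end{itemize}
The loop or cycle reached, called the \emph{destination} of \(c\), is a simple function of \(c\).
\end{lemma}
\begin{proof}
Let \(B\) exceed \((4/3)^{|W|}Ks_1\) and the norms of all the configurations \(p(s_1)\).
If \(\norm c>B\), use Lemma~\ref{lem:legs}(i), and then at most \(|W|\) legs with \(\beta=1\), to reach a base ray at scale at least \(Ks_1\).
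Which base ray this is depends only on the ray of \(c\).
If its cycle expands, we are done.
Otherwise (C1) leads to the fixed configuration \(p(s_1)\), of norm at most \(B\).

It remains to handle the finitely many configurations of norm at most \(B\).
From each of them make one prescribed step, and if the norm now exceeds \(B\), continue as above.
This gives a path of positive length either to an expanding cycle or to another configuration of norm at most \(B\).
Repeating this, we reach an expanding cycle or close a loop.
When \(J\) is empty there are no rays, and only this last part is needed.
\end{proof}

\subsection{Fates}

\begin{proof}[Proof of Proposition~\ref{prop:fate}]
Go from \(c\) to its destination.
If this is a loop, traverse it \(n\) times.
If it is an expanding cycle, apply (C2) with \(s'=nD\).
In both cases there are \(q,y,w\) and a real vector \(g\) with \(g_0>0\), depending only on the destination, with the following property.
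Whenever \(n/(\norm c+1)\) is large enough, some \((a/2)\)-path leads from \(c\) to \((q,y+nw)\) with passive displacement
\[
 ng+O(\norm c+1+\log n).
\]
For a loop, \(w=0\).

For each passive \(i\), choose a rational \(g'_i\in(g_i,\,g_i+ag_0/8)\).
If \(n/(\norm c+1)\) is large enough, then the displacement of counter \(i\) lies between \(ng'_i-ang_0/6\) and \(ng'_i\), and the length is at least \(ng_0/3\).
Suppose also that \(ng'\) is an integer vector.
Then (P2) makes the displacement exactly \(ng'\), and the result is an \(a\)-path.
Put \(\lambda=ng'_0\) and \(u=(w,g')/g'_0\).
There are finitely many destinations, so one choice of \(C\) and \(U\) meets all the size and divisibility requirements.
\end{proof}

\section{Proof of the first theorem}\label{sec:proof1}

Let \(a=1/(2L)\).

\subsection{Comparisons}

Apply Proposition~\ref{prop:fate} with \(J=[k]\), and partition the configurations by their fate.
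Two configurations with the same fate have \(a\)-paths to a common configuration \((q,y+\lambda u_J)\).
By Lemma~\ref{lem:real}, both paths can be realized within a time that does not depend on \(\Omega\).
Lemma~\ref{lem:sync} then makes the runs agree.
This proves part (a).

\subsection{Reaching a prescribed scale}

The constant \(\Lambda=1000L\) in the next lemma does not depend on \(M\).

\begin{lemma}\label{lem:escape}
Let \(J\subseteq[k]\), let \(A\) be sufficiently large, and let \(c\) be a configuration of \(M_J\) with \(\norm c\le A\).
There is an \(a\)-path from \(c\), of duration at most \(\Lambda A\), that ends either at a configuration with norm in \([A/2,3A]\) or at the start of a listed loop.
\end{lemma}
\begin{proof}
For \(J=\emptyset\) this follows from Lemma~\ref{lem:dest}.
Otherwise use the rays of Section~\ref{sec:cycles} and \(b=a/40\).
Legs with \(2b\) in place of \(b\) are still \(a\)-paths.

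First suppose that we start at \(p_0(\rho_0)\), with \(s_0\le\rho_0\le A\).
Put
\[
 p_{i+1}=p_i^+,\qquad\rho_{i+1}=m_{p_i}\rho_i,\qquad t_0=0,\qquad t_{i+1}=t_i+\lambda_{p_i}.
\]
Let \(n\) be the first index with \(\rho_n<s_0\) or \(\rho_ne^{bt_n}\ge A\).
It exists because \(t_i\to\infty\).
For \(i<n\) we have \(s_0\le\rho_i<Ae^{-bt_i}\).
Comparison with integrals gives
\begin{equation}\label{eq:sums}
 \sum_{i<n}\lambda_{p_i}e^{-bt_i}\le2/b,\qquad\sum_{i<n}\lambda_{p_i}e^{-b(t_n-t_i)}\le1/b.
\end{equation}

\emph{Case 1: \(\rho_n<s_0\).}
Follow \(n\) legs with \(\beta=1\).
By~\eqref{eq:sums} their total duration is at most \(4A/b\).
We arrive at a configuration whose norm is bounded independently of \(A\).

\emph{Case 2: \(\rho_n\ge s_0\).}
Put \(f_i=\max(0,\,2bt_i-bt_n)\).
Then \(f_0=0\) and \(0\le f_{i+1}-f_i\le2b\lambda_{p_i}\), so legs can take us through the configurations \(p_i(\rho_ie^{f_i})\), \(i\le n\).
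For \(i<n\),
\[
 \rho_ie^{f_i}\le Ae^{-b\min(t_i,\,t_n-t_i)}.
\]
By~\eqref{eq:sums} the total duration is at most \(6A/b\).
The final scale is \(\rho_ne^{bt_n}\).
It lies in \([A,2A]\), since \(m_pe^{b\lambda_p}\le2\) for every ray \(p\).
So the final norm lies in \([A/2,3A]\).

Now take any \(c\).
If \(\norm c\ge s_0\), apply Lemma~\ref{lem:legs}(i) and then the above.
In Case 2 we are done.
In Case 1, and also if \(\norm c<s_0\), we are at a configuration of bounded norm.
By Lemma~\ref{lem:dest}, a path of bounded duration leads to a listed loop, or to the base ray of an expanding cycle at a bounded scale of at least \(s_1\).
From the latter the numbers \(\rho_i\) never fall below \(s_0\), so Case 2 applies.
The total duration is at most \(A+10A/b+O(1)\le12A/b\le\Lambda A\).
\end{proof}

\subsection{Counting the outcomes}

We prove part (b).
Let \(X\) be the given finite set of configurations.
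Put \(A_{j+1}=A_j/(100\Lambda)\), where \(A_1\) is so large that all norms in \(X\) are below \(A_1/2\), and \(A_k\) is large compared with every constant depending on \(M\) and \(\eps\).

Fix \(c\in X\).
We build a path in stages \(j=1,2,\dots\), setting aside one counter in each stage.
Let \(J\) be the set of counters not yet set aside.
If one of them is at least \(A_j/2\), set it aside at once.
Otherwise apply Lemma~\ref{lem:escape} to \(M_J\) with \(A=A_j\).
If this leads to a listed loop, stop.
If not, set aside a counter whose value is at least \(A_j/2\).
If all \(k\) counters get set aside, go to a listed loop of \(M_\emptyset\), which takes bounded time.

Everything after stage \(j\) has total duration at most \(A_j/50\).
So a counter set aside in stage \(j\) stays above \(A_j/3\), and by (P3) the whole sequence is an \(a\)-path of \(M_{[k]}\).
At its end the remaining counters \(J\) are at the start of a listed loop, and those set aside lie in \([A_k/3,4A_1]\).

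Realize this path, and then keep traversing the loop, realizing one traversal at a time.
By Lemma~\ref{lem:real}, the counters in \(J\) stay below a constant \(r\ge1\) that depends only on \(M\) and \(\eps\).
Use this \(r\) in Lemma~\ref{lem:opp}.
Within \(L_r\) steps there come \(r\) consecutive opportunities.
Use them to bring all counters in \(J\) to zero and the state to a fixed \(q_0\), leaving the other counters unchanged.
The configuration is now \((q_0,x)\), where each \(x_i\) is zero or lies in \([A_k/4,5A_1]\).

Put \(z_i=0\) if \(x_i=0\).
Otherwise let \(z_i\) be the least number of the form \(\lceil(1+1/(4L))^h\rceil\), \(h\in\N\), that is at least \(x_i\).
Then \(z_i-x_i\le x_i/(4L)+1\).
Let the machine run, pausing at each opportunity to increment every counter that has not yet received \(z_i-x_i\) increments.
A nonzero counter receives them all within \(x_i/4+L<x_i\) steps, before it could reach zero.
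So the machine performs the operations of the fault-free trajectory from \((q_0,z)\), and joins that trajectory.

All of this takes a time bounded independently of \(\Omega\) and \(c\in X\).
By Lemma~\ref{lem:sync}, the runs with the same \(z\) can be made to agree.
The number of possible values of each \(z_i\) is at most an absolute constant times
\[
 L\log(20A_1/A_k)\le Lk\log(100\Lambda).
\]
Since \(L\le6/\eps\), there are at most \(N\) possible vectors \(z\).
This completes the proof of Theorem~\ref{thm:bounded}.

\section{Simulation structure}\label{sec:sim}

We now describe the machine of Theorem~\ref{thm:uniform}.
The notation of Sections~\ref{sec:details}--\ref{sec:proof1} is no longer in force.
Constants may depend on \(M^*\) and \(\eps\), but not on \(K\) or \(v\).

\subsection{The network}

We may assume that \(M^*\) never decrements a zero counter, and that a halted configuration does not change.
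Consider nonnegative real variables \(u\), \(s_q\), \(c_i\), \(h_0\), \(h_1\), with one \(s_q\) for each state and one \(c_i\) for each counter of \(M^*\).
They \emph{represent} the configuration \((q,v)\) if \(s_q=u\), the other state variables are zero, and \(c_i=v_iu\) for all \(i\).

Put \(\sat(x)=\min(u,(3x-u)^+)\).
This is 0 for \(x\le u/3\) and \(u\) for \(x\ge2u/3\).
For a state \(q\) and a set \(Z\) of counters, let \(e_{q,Z}\) be the minimum of \(\sat(s_q)\), the numbers \(u-\sat(c_i)\) for \(i\in Z\), and the numbers \(\sat(c_i)\) for \(i\notin Z\).
Writing \((q'(q,Z),d(q,Z))\) for the transition of \(M^*\), define a map \(H\) by
\[
 u'=u,\qquad
 s'_r=\sum_{q'(q,Z)=r}e_{q,Z},\qquad
 c'_i=\Bigl(c_i+\sum_{q,Z}d_i(q,Z)\,e_{q,Z}\Bigr)^+,\qquad
 h'_y=\sat(s_y).
\]
It has two properties.
\begin{enumerate}
\item[(H1)] For all arguments, \(u'=u\) and \(h'_y\le u\).
\item[(H2)] Suppose that the \(s_q\) and \(c_i\) are within \(\delta\le u/3\) of the representation of a configuration.
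Then the \(s'_q\) and \(c'_i\) are within \(\delta\) of the representation of the next configuration.
Moreover, \(h'_y=u\) if the old state is \(y\), and \(h'_y=0\) otherwise.
\end{enumerate}

Since \(\min(x,x')=(x-(x-x')^+)^+\), the map \(H\) is computed by a layered network with some number \(D_0\) of layers.
Each node has a first parent \(x\) and possibly a second parent \(x'\) in the previous layer, and computes \(x\), \(x+x'\) or \((x-x')^+\).
Append \(D-D_0\) layers in which every variable is doubled.
Choose \(D\) even and so large that \(\Gamma=2^{D-D_0}\ge1.9^D\).
Identify the output layer with the input layer, which is layer 0, and number the layers modulo \(D\).
One trip around this cyclic network computes \(\Gamma H\).
Each layer is a positively homogeneous map with Lipschitz constant at most 2 in the maximum norm.

\subsection{The program}

The counters of \(M\) are grouped into \emph{bundles} of \(m\) members each, with \(m\) to be chosen in Lemma~\ref{lem:avg}.
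All members of a bundle receive the same \emph{instruction} \(d_i\).
The \emph{value} of a bundle is the minimum of its members, so the machine can see whether it is zero.
Its \emph{spread} is the largest difference between two members.

There are four \emph{clock} bundles \(g_j\), with \(j\) taken modulo 4.
There are two bundles for each node of the network, called its first and second \emph{copy}.
Finally there are a \emph{reference} bundle \(z\) and two \emph{output} bundles.
The counters \(o_0,o_1\) of the theorem are members of the output bundles.

\begin{description}
\item[Clock]
The instruction for \(g_j\) is \(+1\) if \(g_{j+1}=0\) or \(g_{j+2}=0\), and \(-1\) otherwise.
\item[Transfers]
If exactly one clock bundle \(g_j\) is zero, the machine performs a step of \emph{transfer \(j\)}.
Bundles not mentioned in this transfer get instruction 0.
If there is no such \(j\), all bundles outside the clock get instruction 0.
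\item[Sources]
The sources of transfer 0 are the first copies in the even layers, and those of transfer 1 are the second copies in the even layers.
Transfers 2 and 3 do the same for the odd layers.
The bundle \(z\) is a source in every transfer.
Each source gets instruction \(-1\).
\item[Targets]
In transfers 0 and 2, both copies of a node are \emph{targets} of the first copy of its first parent, if that is a source.
In transfers 1 and 3, they are targets of the second copy of its second parent, if that is a source.
In transfer 0, output bundle \(y\) is also a target of the first copy of \(h_y\) in layer 0.
A target of the source \(x\) gets instruction
\[
 \pm\bigl(\mathbf 1[x>0]-\mathbf 1[z>0]\bigr).
\]
The sign is negative only for the second parent of a subtraction.
\end{description}

For the initial configuration put
\[
 S=(\norm v+K)^4,\qquad G_0=100S(\norm v+1).
\]
All spreads are zero, \(g_1=G_0\) and \(g_2=0.6G_0\).
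Both copies of layer 0 represent the initial configuration of \(M^*\), with \(u=S\).
All other counters are zero.

\subsection{Empty bundles}

Let \(p=1-\eps\).
The \emph{increment} of a counter in a step is its instruction or, in case of a replacement, the random number used instead.
If \(\Sigma_t\) is the sum of its first \(t\) increments, then its value is
\begin{equation}\label{eq:lindley}
 x_t=\max\Bigl(x_0+\Sigma_t,\ \max_{s\le t}(\Sigma_t-\Sigma_s)\Bigr).
\end{equation}
The difference between \(\Sigma_t\) and \(p\) times the sum of the instructions is a martingale with bounded steps.
We call it the \emph{noise} of the counter.
Two counters with the same increments agree from the moment when the larger one is zero.

To describe bundles that are being held near zero, we use the stationary construction of Loynes~\cite{Loynes}.
Extend the noise to all times in \(\Z\), and give each counter the value \(\sup_{s\le t}(\Sigma_t-\Sigma_s)\).
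Let \(\bar g\) be a bundle with constant instruction \(-1\), and let \(I_t=\mathbf 1[\bar g_t=0]\).
Let \(\bar x\) be a bundle with instruction \(-I_t\), and let \(I'_t=I_t\mathbf 1[\bar x_t=0]\).
Write \(\pi\) and \(\pi'\) for the expectations of \(I_t\) and \(I'_t\).

\begin{lemma}\label{lem:avg}
For each \(m\), with probability \(1-O(1/T)\), the members of \(\bar g\) and \(\bar x\) and the quantities
\[
 \Bigl|\sum_{0\le s<t}I_s-\pi t\Bigr|,\qquad\Bigl|\sum_{0\le s<t}I'_s-\pi't\Bigr|
\]
are at most \(T^{0.53}\) for all \(0\le t\le T\).
If \(m\) is large enough, then \(\pi\ge\pi'\ge0.9995\).
\end{lemma}
\begin{proof}
By Azuma's inequality, the supremum defining a member of \(\bar g_t\) is attained at some \(s\ge t-R\), except with probability exponentially small in \(R\).
In particular \(\pi>0\), by the argument in the last paragraph of this proof.
Apart from that exceptional event, the members are at most \(R\), and \(I_t\) equals a function of the noise in the last \(R\) steps.
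A sum of such functions splits into \(R+1\) sums of independent variables.
Take \(R=\lceil T^{0.01}\rceil\).
Hoeffding's inequality and a union bound give the claims on \(\bar g\) and \(I\), with failure probability \(O(\exp(-T^\delta))\) for some \(\delta>0\).

It follows that the increments of a member of \(\bar x\) over \(n\) steps have a negative sum, except with probability \(O(\exp(-n^\delta))\), after decreasing \(\delta\) if necessary.
So the same argument applies to \(\bar x\) and \(I'\), using functions of the last \(2R\) steps.

For the last claim, define \(\hat x\) like \(\bar x\), but with instruction \(-1\) only when the first member of \(\bar g\) is zero.
Each member of \(\hat x\) dominates the corresponding member of \(\bar x\).
Condition on the times of replacement and on the increments of the first member of \(\bar g\).
Then the other members of \(\bar g\) are independent and identically distributed, and so are the members of \(\hat x\).

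Almost surely, each of these has positive conditional probability of being zero at time 0.
Indeed, for some \(R\) it has \(\Sigma_0-\Sigma_s\le0\) for all \(s<-R\) with positive probability.
Changing its random increments in the last \(R\) steps to \(-1\) preserves this, and makes the remaining sums nonpositive too.
By bounded convergence, the probability that both \(\bar g\) and \(\hat x\) have a zero member tends to 1 as \(m\to\infty\).
\end{proof}

Fix such an \(m\), and put
\[
 \alpha=\pi'/\pi\in[0.9995,1],\qquad\kappa=2\pi-1\in[0.999,1].
\]

\section{Proof of the second theorem}\label{sec:proof2}

\subsection{One phase}

A \emph{phase} lasts from the time when \(g_j\) reaches zero until \(g_{j+1}\) does.

\begin{lemma}[Phase]\label{lem:phase}
Let \(G\) be large and \(E=G^{0.55}\).
Suppose that at some stopping time all spreads are at most \(E\), the sources of transfer \(j\) are at most \(G/5\), and
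\[
 g_j=0,\qquad g_{j+1}=G,\qquad0.6G\le g_{j+2}\le0.64G,\qquad g_{j-1}\le E,\qquad z\le E.
\]
Then with probability \(1-O(1/G)\), the bundle \(g_{j+1}\) first reaches zero after \(G/p+O(E)\) steps, and the following hold at that time.
\begin{enumerate}
\item[\rm(i)] All spreads are at most \(1.1E\).
The bundle \(g_j\) and all sources are at most \(E\).
\item[\rm(ii)] The bundle \(g_{j-1}\) equals \(\kappa G+O(E)\), and \(g_{j+2}\) has grown by \(\kappa G+O(E)\).
\item[\rm(iii)] A target with initial value \(Y\), whose source had initial value \(X\), equals \((Y\pm\alpha X)^++O(E)\).
During the phase it has stayed within \(O(E)\) of the interval between \(Y\) and this value.
All remaining bundles have stayed within \(O(E)\) of their initial values.
\end{enumerate}
\end{lemma}
\begin{proof}
Count time from the stopping time, and let \(T=\lceil2G/p\rceil\).
Let \(\bar g\) use the same random replacements as \(g_j\) from now on.
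For each source \(x\), let a copy of \(\bar x\) use the same replacements as \(x\).
Give these stationary bundles an independent past.

With probability \(1-O(1/G)\), the bounds of Lemma~\ref{lem:avg} hold for all of them, and by Azuma's inequality the noise of every counter is at most \(T^{0.53}\) up to time \(T\).
Assume this.
For large \(G\) we have \(T^{0.53}\le E/100\).
By~\eqref{eq:lindley}, no spread grows by more than \(4E/100\).

Let \(t^*\) be the first time when \(g_{j+1}\) or \(g_{j+2}\) is zero, or \(T\) if that is earlier.
Until \(t^*\) the instruction of \(g_j\) is \(-1\).
Its members start at values at most \(E\), so after \(O(E)\) steps it agrees with \(\bar g\).
From then on, the instructions of \(g_{j-1}\) and \(g_{j+2}\) are at least \(2I_t-1\).
So their increments up to time \(t\) sum to at least \(p\kappa t-O(E)\).
Hence \(g_{j+2}\) does not reach zero, and \(g_{j-1}\) is positive from some time \(t_0=O(E)\) on.

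Before \(t_0\), no counter moves by more than \(O(E)\).
Between \(t_0\) and \(t^*\), the instruction of \(g_{j+1}\) is \(-1\), those of \(g_{j-1}\) and \(g_{j+2}\) are \(2I_t-1\), and transfer \(j\) is performed exactly when \(I_t=1\).
This gives \(t^*=G/p+O(E)\), and (ii).

Consider a source \(x\) with initial value \(X\).
After \(t_0\) it has the same increments as its copy of \(\bar x\), and its increments up to time \(t\) sum to \(-p\pi t+O(E)\).
So it is positive until time \(X/(p\pi)-O(E)\), and agrees with \(\bar x\) from time \(X/(p\pi)+O(E)<t^*\) on.
This completes the proof of (i).
It also shows that the number of times \(s<t\) with \(I_s=1\) and \(x=0\) is
\[
 \pi'\bigl(t-X/(p\pi)\bigr)^++O(E).
\]
For \(z\), the corresponding number is \(\pi't+O(E)\).
Subtracting, we find that the increments of a target of \(x\) up to time \(t\) sum to
\[
 \pm p\pi'\min\bigl(t,\,X/(p\pi)\bigr)+O(E)=\pm\alpha\min(p\pi t,X)+O(E).
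\]
The main term is monotone in \(t\), so~\eqref{eq:lindley} gives (iii) for the targets.
The remaining bundles have instruction 0 after \(t_0\), so their increments sum to \(O(E)\).
\end{proof}

\subsection{Fault estimation}

Number the phases \(n=0,1,\dots\).
Let \(G_n\) be the value of \(g_{n+1}\) at the start of phase \(n\), and let \(E_n=G_n^{0.55}\).
We check by induction that, if the conclusion of Lemma~\ref{lem:phase} held in all earlier phases, then its hypotheses hold in the next one.

Write \(rG_n\) for the value of \(g_{n+2}\) at the start of phase \(n\), so that \(r\in[0.6,0.64]\).
By (ii), \(G_{n+1}=(r+\kappa)G_n+O(E_n)\).
The next value of \(r\) is \(\kappa/(r+\kappa)+O(E_n/G_n)\).
For large \(K\), this lies in \([0.6,0.64]\) again, and
\begin{equation}\label{eq:growth}
 1.59\le G_{n+1}/G_n\le1.65.
\end{equation}
In particular \(E_{n+1}\ge1.1E_n\), so (i) supplies the hypotheses on the spreads, on \(g_{j-1}\) and on \(z\).

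Call phases \(2n\) and \(2n+1\) \emph{round} \(n\).
It empties the layers of the same parity as \(n\) into the other layers.
Let \(X_n\) be the vector of first copies in the layers about to be emptied, at the start of round \(n\).
At that time the other layers are \(O(E_{2n})\), by (i) and (iii) for the previous round.
The two copies of a node differ by \(O(E_{2n})\), since they were filled from the same sources.
The constants in these two bounds come from the previous two rounds alone, so they do not grow with \(n\).
Applying (iii) twice gives
\begin{equation}\label{eq:layer}
 X_{n+1}=\alpha F(X_n)+O(E_{2n}),
\end{equation}
where \(F\) advances every layer by one step of the network.
Thus \(\norm{X_{n+1}}\le2\norm{X_n}+O(E_{2n})\), while \(G_{2n+2}\ge2.5G_{2n}\).
So the bound \(\norm{X_n}\le G_{2n}/10\), true at the start, persists.
It supplies the hypothesis on the sources.

By~\eqref{eq:growth}, the probability that the conclusion of Lemma~\ref{lem:phase} ever fails is \(O(1/G_0)\).
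This is at most \(1/K\) for large \(K\).
From now on assume that it never fails.

\subsection{The computation}

Put \(\gamma=\alpha^D\Gamma\ge1.89^D\) and \(\eta=G_0^{0.55}/S\).
From~\eqref{eq:growth} and \(G_0\le100(\norm v+K)^5\) we get
\[
 E_{2n}\le1.74^n\,\eta S,\qquad\eta=O\bigl((\norm v+K)^{-5/4}\bigr).
\]
For even \(i\) with \(0\le i<D\), let \(Y^i_n\) be the vector of first copies in layer 0 at the start of round \(i+nD\), divided by \(S\gamma^n\).
Apply~\eqref{eq:layer} \(D\) times, using the homogeneity and the Lipschitz bound of the layers.
Since \(1.74/1.89<0.93\), this gives
\[
 Y^i_{n+1}=H(Y^i_n)+O(0.93^n\eta).
\]

For \(i\ne0\), the vector \(Y^i_0\) comes from a layer that was initially empty, so it is \(O(\eta)\).
By (H1), the coordinates \(u\), \(h_0\) and \(h_1\) of \(Y^i_n\) are \(O(\eta)\) for all \(n\).

For \(i=0\), (H1) gives \(u=1+O(\eta)\) for all \(n\).
Let \(\delta_n\) be the largest deviation of a coordinate \(s_q\) or \(c_j\) of \(Y^0_n\) from the representation of the \(n\)th configuration of \(M^*\), taken with the current value of \(u\).
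We have \(\delta_0=0\), and after \(n+1\) steps the counters of \(M^*\) are at most \(\norm v+n+1\).
So as long as \(\delta_n\le u/3\), property (H2) gives
\[
 \delta_{n+1}\le\delta_n+O\bigl((\norm v+n+2)\,0.93^n\eta\bigr).
\]
These error terms sum to \(O(K^{-1/4})\).
For large \(K\), therefore, \(\delta_n\le u/3\) for all \(n\).
By (H2), the coordinate \(h_y\) of \(Y^0_{n+1}\) is \(1+O(\eta)\) if \(M^*\) is in state \(y\) after \(n\) steps, and is \(O(\eta)\) otherwise.

Suppose that \(M^*\) halts in state \(y\) after \(t\) steps.
Consider any moment in rounds \(nD,\dots,(n+1)D-1\), where \(n\ge t+2\).
In every even round, each output bundle gains \(\alpha\) times the corresponding variable \(h_0\) or \(h_1\) of layer 0.
Otherwise it changes only by the error terms of Lemma~\ref{lem:phase}(iii).
These errors and the spreads total \(O(\eta S\gamma^n)\).
Summing a geometric series, and counting for \(o_y\) only the gain in round \((n-1)D\), we get
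\[
 o_{1-y}=O(\eta S\gamma^n),\qquad o_y\ge\alpha S\gamma^{n-1}-O(\eta S\gamma^n).
\]
For large \(K\) this gives \(o_y>o_{1-y}\).
By~\eqref{eq:growth}, round \((t+2)D\) starts by time \(O(G_0\cdot1.65^{2D(t+2)})\).
For large \(K\) this is at most \((\norm v+K)^5K^{t+1}\).
This completes the proof of Theorem~\ref{thm:uniform}.

\section{Discussion}

\paragraph{The size of the memory}
The example in~\cite{CG} stores almost \(k\) bits, and Theorem~\ref{thm:bounded} allows \(O(k\log(2k/\eps))\).
So the example is optimal up to a logarithmic factor.
We have not determined how much of this factor is real.

\paragraph{Between the two fault models}
Lemma~\ref{lem:opp} uses the freedom of the \(\eps\)-bounded model to rule out long intervals without an opportunity.
Suppose instead that the opportunities are independent, and only the faulty operations are chosen by an adversary.
We expect the memory to be finite in this model too, but our proof does not cover it.
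A long gap could then throw a small partial machine out of its loop, and its fate would become random.

\paragraph{Time redundancy}
The machine of Theorem~\ref{thm:uniform} takes time exponential in the number of simulated steps, because its clock grows by a constant factor in every phase.
The estimates need only that the unit \(u\) stay well above the square root of the elapsed time.
We do not know whether a slower clock can bring the slowdown down to a polynomial.

\end{document}
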